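# Exotic holonomy from symplectic transvections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi, Merkulov and Schwachhöfer proved that the groups $SL(2)\cdot SO(n)$, an infinite family missing from Berger's list, are holonomy groups of torsion-free connections that are not locally symmetric. We prove this by writing down one polynomial connection on the representation space itself. Its torsion vanishes by a single Lie bracket computation, and two evaluations of its curvature give the full holonomy. The same formula realizes every special symplectic holonomy group, including $E_7$.

## 1. Introduction

The main theorem of [CMS, Theorem 1.1] says that each of the following representations is the holonomy of a torsion-free connection that is not locally symmetric:

$$
\begin{array}{lll}
SL(2,\mathbb C)\cdot SO(n,\mathbb C) & \text{on } \mathbb C^2\otimes\mathbb C^n, & n\ge 3,\\
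SL(2,\mathbb R)\cdot SO(p,q) & \text{on } \mathbb R^2\otimes\mathbb R^{p+q}, & p+q\ge 3,\\
SL(2,\mathbb R)\cdot SO(2) & \text{on } \mathbb R^2\otimes\mathbb R^2. &
\end{array}
$$

There, holonomy means restricted holonomy, so the groups are understood to be connected. The disconnected groups are treated in the remark at the end of Section 2.

### The result

Let $\mathbb F=\mathbb R$ or $\mathbb C$. Give $E=\mathbb F^2$ an area form $\langle\,,\rangle$, and give $W=\mathbb F^n$ a nondegenerate symmetric bilinear form $(\,,)$. Put $V=E\otimes W$. Let $G\subset GL(V)$ be the connected group with Lie algebra $\mathfrak g=\mathfrak{sl}(E)\oplus\mathfrak{so}(W)$.

For $e,f\in E$ and $a,b\in W$, define $ef\in\mathfrak{sl}(E)$ and $a\wedge b\in\mathfrak{so}(W)$ by

$$
(ef)g=\langle e,g\rangle f+\langle f,g\rangle e,\qquad (a\wedge b)c=(a,c)b-(b,c)a .
$$

The space $V$ has a $G$-invariant symplectic form $\sigma$ and a $G$-equivariant symmetric bilinear product $\circ:V\times V\to\mathfrak g$, given by

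$$
\sigma(e\otimes a,f\otimes b)=\langle e,f\rangle(a,b),\qquad
(e\otimes a)\circ(f\otimes b)=(a,b)\,ef+2\langle e,f\rangle\,a\wedge b .
$$

Regard $V$ as a real manifold with variable point $x$. The symplectic transvection

$$
T_xu=u+\sigma(x,u)\,x
$$

is invertible, with inverse $u\mapsto u-\sigma(x,u)x$. So the vector fields $\hat u(x)=T_xu$, for $u\in V$, trivialize the tangent bundle. We may therefore define a connection by

$$
\boxed{\;(\nabla_{\hat u}\hat v)(x)=T_x\big((x\circ u)\,v\big)\;}\qquad (u,v\in V). \tag{1}
$$

**Theorem 1.** *For every $n\ge2$, for both fields and for every signature, the connection (1) is torsion-free, has holonomy group exactly $G$, and is not locally symmetric.*

This contains all three cases of the theorem of [CMS]. In addition, the connection is defined on all of $V$, has polynomial Christoffel symbols, and is $G$-invariant.

### Earlier proofs

Bryant [B1] found the first exotic holonomies. The proof in [CMS] determines the space of formal curvature tensors and finds a quadratic deformation of the Lie–Poisson structure on $(\mathfrak g\ltimes V)^*$. It then takes a local symplectic realization, an integral leaf of a distribution on it, and a local quotient of that leaf. This method was extended to all special symplectic holonomies in [MS]; see the survey [B2]. Schwachhöfer gave explicit descriptions for Bryant's four-dimensional $SL(2,\mathbb R)$ holonomy [S1] and classified the homogeneous connections with special symplectic holonomy [S2].

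The simplest previous proof known to me is that of Cahen and Schwachhöfer [CS]. For the groups above, it starts from the contact grading of $\mathfrak{so}(p+2,q+2)$ or $\mathfrak{so}(n+4,\mathbb C)$ and the associated homogeneous contact manifold. The connection is obtained on a local quotient of this manifold by a transversal one-parameter group. Panák–Žádník [PZ] and Čap–Salač [ČS] recast and developed this construction within parabolic geometry.

### What is new

The contribution is the closed formula (1) and its direct verification. The proof uses no ambient Lie algebra, Poisson or contact geometry, quotient, integrability theorem, classification of curvature tensors, or genericity argument. It uses only two textbook facts [KN, Ch. II]:

* **(H1)** If the connection form in a global frame takes values in the Lie algebra of a Lie subgroup $G$, then all parallel transports, read in that frame, lie in $G$.
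* **(H2)** The holonomy group at a point is a Lie group whose Lie algebra contains the curvature endomorphisms at that point.

Two ideas come from earlier work. Identity (2) below, which we prove directly, is an axiom of the symplectic triple systems of Yamaguti and Asano [YA] and is central in [CS]. Formula (1) was suggested by applying the reduction of [CS] to the dilations of the Heisenberg group, although the proof makes no use of this.

The papers [CMS] and [CS] also classify the connections locally, so our examples are locally among those of [CS]. We do not reprove that classification or its consequences.

## 2. Proof of Theorem 1

### Step 1. An identity

For all $x,u,v\in V$,

$$
(x\circ u)v-(x\circ v)u=2\sigma(u,v)x+\sigma(x,v)u-\sigma(x,u)v. \tag{2}
$$

Both sides are trilinear, so we may take $x=e\otimes a$, $u=f\otimes b$, $v=g\otimes c$. By the definitions, the left side is

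$$
\begin{aligned}
&2(b,c)\,\big[\langle e,g\rangle f-\langle e,f\rangle g\big]\otimes a\\
&+(a,c)\,\big[\langle e,f\rangle g+\langle f,g\rangle e\big]\otimes b\\
&+(a,b)\,\big[\langle f,g\rangle e-\langle e,g\rangle f\big]\otimes c .
\end{aligned}
$$

Any three vectors in a plane satisfy $\langle e,g\rangle f=\langle e,f\rangle g+\langle f,g\rangle e$. So the three square brackets equal $\langle f,g\rangle e$, $\langle e,g\rangle f$ and $-\langle e,f\rangle g$, which gives (2).

### Step 2. The torsion vanishes

Write $w$ for the right side of (2). The ordinary derivative of $\hat v=v+\sigma(x,v)x$ along $\hat u$ is

$$
\sigma(\hat u,v)x+\sigma(x,v)\hat u=\sigma(u,v)x+\sigma(x,v)u+2\sigma(x,u)\sigma(x,v)x .
$$

Subtracting the same expression with $u$ and $v$ exchanged gives $[\hat u,\hat v]=w$. Since $\sigma(x,w)=0$, we have $T_xw=w$. Hence, by (1) and (2),

$$
\nabla_{\hat u}\hat v-\nabla_{\hat v}\hat u=T_xw=[\hat u,\hat v].
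$$

### Step 3. The curvature spans $\mathfrak g$

From now on, use $T_x$ to identify $V$ with the tangent space at $x$. In this frame $\nabla_{\hat u}=\partial_{\hat u}+x\circ u$, where $\partial_{\hat u}$ is the ordinary directional derivative. Since $[\hat u,\hat v]=T_xw$, the curvature $[\nabla_{\hat u},\nabla_{\hat v}]-\nabla_{[\hat u,\hat v]}$ is

$$
R_x(u,v)=(T_xu)\circ v-(T_xv)\circ u+[x\circ u,\,x\circ v]-x\circ w .
$$

Substituting for $T_x$ and $w$, and using $u\circ v=v\circ u$, we get

$$
R_x(u,v)=[x\circ u,\,x\circ v]+2\sigma(x,u)\,x\circ v-2\sigma(x,v)\,x\circ u-2\sigma(u,v)\,x\circ x. \tag{3}
$$

Take any $e,f\in E$ with $\langle e,f\rangle=1$. Let $a,b$ be distinct members of an orthogonal basis of $W$, so that $(a,a)$ and $(b,b)$ are nonzero. Put $x=e\otimes a$.

* For $u=e\otimes b$ and $v=f\otimes b$, we have $x\circ u=0$ and $\sigma(x,u)=0$. Only the last term of (3) survives:
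$$R_x(u,v)=-2(a,a)(b,b)\;ee .$$

* For $u=f\otimes a$ and $v=f\otimes b$, the elements $x\circ u=(a,a)\,ef$ and $x\circ v=2\,a\wedge b$ commute, and $\sigma(x,v)=\sigma(u,v)=0$. Only the second term survives:
$$R_x(u,v)=4(a,a)\;a\wedge b .$$

The elements $ee$ span $\mathfrak{sl}(E)$ over $\mathbb F$, and the elements $a\wedge b$ span $\mathfrak{so}(W)$. As $R_x(u,v)$ is $\mathbb F$-linear in $u$, the values $R_x(u,v)$, for $x,u,v\in V$, span $\mathfrak g$ over $\mathbb R$.

### Step 4. Holonomy and non-symmetry

Let $K$ be the holonomy group at $0$. By (H1), all parallel transports lie in $G$. In particular $K\subset G$.

The connection is built from $\sigma$ and $\circ$ alone, so the linear action of $G$ on $V$ preserves it. This action fixes $0$, so $K$ is normal in $G$. The holonomy group at any other point is conjugate to $K$ by a parallel transport, and therefore equals $K$.

By (H2), the Lie algebra of $K$ thus contains every $R_x(u,v)$. By Step 3 it is $\mathfrak g$. Since $G$ is connected, $K=G$. This is also the restricted holonomy group, because $V$ is simply connected.

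Finally, the curvature vanishes at $x=0$ by (3), but it does not vanish identically. So it is not parallel, and $\nabla$ is not locally symmetric. $\blacksquare$

**Remark (open subsets and disconnected groups).** Since $\nabla$ is analytic, its restriction to any nonempty connected open set still has restricted holonomy $G$ [KN, Ch. II, §10] and is not locally symmetric.

For $p,q\ge1$, one can also realize $SL(2,\mathbb R)\cdot SO(p,q)$ with both components of $SO(p,q)$. Let $r$ negate one positive and one negative vector of an orthogonal basis of $W$ and fix the others. Then $r$ lies in the non-identity component of $SO(p,q)$. The involution $\gamma=1\otimes r$ preserves $\nabla$ and sends $\hat u$ to $\widehat{\gamma u}$. Its fixed subspace $F$ has codimension $4$, so $V\setminus F$ is connected. The quotient $(V\setminus F)/\{1,\gamma\}$ therefore has holonomy group $G\cup\gamma G$, as required.

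## 3. The same formula for all special symplectic groups

This section is not needed for Theorem 1.

Let $(V,\sigma)$ be any nonzero symplectic vector space over $\mathbb F$. Following [CS, §2.2], call a subalgebra $\mathfrak g\subset\mathfrak{sp}(V,\sigma)$ *special symplectic* if there exist

* a $\mathfrak g$-equivariant symmetric bilinear product $\circ:V\times V\to\mathfrak g$ satisfying (2), and
* a nondegenerate invariant symmetric bilinear form $B$ on $\mathfrak g$ with $B(k,x\circ y)=\sigma(kx,y)$ for all $k\in\mathfrak g$ and $x,y\in V$.

These algebras are listed in [CS, Table 1]. They include all the special symplectic holonomies of [MS], for example $SL(2)$ on binary cubics, $Sp(6)$ on $\mathbb F^{14}$, $SL(6)$ on $\Lambda^3\mathbb F^6$, $Spin(12,\mathbb C)$ on $\mathbb C^{32}$, $E_7$ on $\mathbb F^{56}$, and $Sp(1)\cdot SO^*(2n)$ on $\mathbb H^n$.

**Theorem 2.** *For every special symplectic $\mathfrak g$, the connection (1) on $V$ is torsion-free and not locally symmetric. Its holonomy group is the connected subgroup of $GL(V)$ with Lie algebra $\mathfrak g$.*

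*Proof.* Setting $u=x$ in (2) gives

$$
(x\circ x)v-(x\circ v)x=3\sigma(x,v)x, \tag{4}
$$

so $\mathfrak g\neq0$. Step 2, formula (3) and Step 4 apply unchanged. It remains to show that the span of all $R_x(u,v)$ is $\mathfrak g$. By equivariance this span is an ideal. Hence so is its $B$-orthogonal complement $\mathfrak n$, and we must show that $\mathfrak n=0$.

By (3),
$$R_x(x,v)=[x\circ x,\,x\circ v]-4\sigma(x,v)\,x\circ x .$$
Pairing this with $k\in\mathfrak n$ and using the invariance of $B$ gives
$$\sigma\big([k,x\circ x]x,\,v\big)=4\sigma(kx,x)\,\sigma(x,v).$$
This holds for all $v$, and $[k,x\circ x]=2\,x\circ kx$ by equivariance. Therefore

$$
(x\circ kx)\,x=2\sigma(kx,x)\,x\qquad(k\in\mathfrak n,\ x\in V). \tag{5}
$$

Suppose $0\ne k\in\mathfrak n$. The bilinear form $\sigma(kx,y)$ is symmetric and nonzero, so $s(x)=\sigma(kx,x)$ is a nonzero polynomial. For fixed $x$, the element $k'=x\circ kx=\frac12[k,x\circ x]$ lies in $\mathfrak n$, and $k'x=2s(x)x$ by (5). Applying (5) to $k'$ gives $s(x)\,(x\circ x)x=0$. Hence the polynomial $(x\circ x)x$ vanishes identically.

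Differentiating it in the direction $v$ gives $(x\circ x)v+2(x\circ v)x=0$. Together with (4), this yields $(x\circ v)x=\sigma(v,x)x$. For $v=kx$ we obtain $(x\circ kx)x=s(x)x$, which contradicts (5) wherever $s(x)\neq0$. So $\mathfrak n=0$. $\blacksquare$

## References

**[B1]** R. L. Bryant, *Two exotic holonomies in dimension four, path geometries, and twistor theory*, Proc. Sympos. Pure Math. 53 (1991), 33–88.

**[B2]** R. L. Bryant, *Recent advances in the theory of holonomy*, Séminaire Bourbaki, exp. 861, Astérisque 266 (2000), 351–374.

**[CS]** M. Cahen and L. J. Schwachhöfer, *Special symplectic connections*, J. Differential Geom. 83 (2009), 229–271; arXiv:math/0402221.

**[ČS]** A. Čap and T. Salač, *Parabolic conformally symplectic structures II; parabolic contactification*, arXiv:1605.01897.

**[CMS]** Q.-S. Chi, S. A. Merkulov and L. J. Schwachhöfer, *On the incompleteness of Berger's list of holonomy representations*, arXiv preprint, August 1995. See also *On the existence of infinite series of exotic holonomies*, Invent. Math. 126 (1996), 391–411.

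**[KN]** S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

**[MS]** S. Merkulov and L. Schwachhöfer, *Classification of irreducible holonomies of torsion-free affine connections*, Ann. of Math. 150 (1999), 77–149; Addendum, 1177–1179.

**[PZ]** M. Panák and V. Žádník, *Remarks on special symplectic connections*, Arch. Math. (Brno) 44 (2008), 491–510.

**[S1]** L. J. Schwachhöfer, *Connections with exotic holonomy*, Trans. Amer. Math. Soc. 345 (1994), 293–321.

**[S2]** L. J. Schwachhöfer, *Homogeneous connections with special symplectic holonomy*, Math. Z. 238 (2001), 655–688.

**[YA]** K. Yamaguti and H. Asano, *On the Freudenthal's construction of exceptional Lie algebras*, Proc. Japan Acad. 51 (1975), 253–258.
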